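\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{fact}[mydef]{Fact}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{cor}[mydef]{Corollary}

\DeclareMathOperator{\tp}{tp}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\begin{document}

\title{Local character and Morley sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, free of the Erd\H{o}s--Rado theorem, that every nonforking type in a simple theory has a Morley sequence. Symmetry of forking is derived directly from extension, left transitivity and local character, by an induction that involves neither ranks nor indiscernibles. Once symmetry is known, a coheir sequence is already a Morley sequence, so nothing has to be extracted.
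\end{abstract}


\keywords{Forking; Symmetry; Morley sequences; Coheirs; Simple theories}

\maketitle

\section{Introduction}

The classical construction of Morley sequences in a simple theory, due to Shelah \cite[Lemma 9.3]{She}, applies the Erd\H{o}s--Rado theorem to an independent sequence of length $\beth_{(2^{|T|})^+}$. Grossberg, Iovino and Lessmann \cite{GIL} asked whether cardinals of this size can be avoided. Baldwin \cite{Bal} raised the same question about Kim's theorem that forking equals dividing.

Tsuboi \cite{Tsu} settled Baldwin's question by a Ramsey-type argument, and Vasey \cite{Vas} independently settled both. Vasey starts from symmetry of forking. He deduces a definability property called dual finite character (equivalent to simplicity, as Kaplan observed), and uses it to show that independence survives the extraction of indiscernibles by Ramsey's theorem. The substantial ingredient is symmetry. Kim's proof of it \cite{Kim} needs Morley sequences, so Vasey imports it from Adler's analysis of forking by local ranks \cite[Theorem 3.6]{Adl09}.

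We replace both halves of this argument. Lemma~\ref{symmetry} proves symmetry in a few lines from the basic rules of forking, in place of Adler's rank theorem. Theorem~\ref{main} then takes a coheir sequence, in place of dual finite character and extraction. These two proofs are the whole argument, and everything else they use is textbook background.

The closest earlier work is Adler's axiomatic proof of symmetry \cite[Section 1.2]{Adl05}. It uses a sequence in which each initial segment is independent from the next term, and obtains one by extracting a Morley sequence with the Erd\H{o}s--Rado theorem and reversing it. Our observation is that the sequence need not be indiscernible, and can then be built directly in the required order. The way we apply local character to it is that of \cite[Proposition 1.13]{Adl05}, where the technique is credited to Kim. Miguel-G\'omez \cite[Theorem 7.1]{MG} has a related abstract symmetry theorem based on left transitivity, from which he also recovers Kim's result. Coheirs go back to Lascar and Poizat \cite{LP}, and the forking calculus in Theorem~\ref{main} is standard.

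\section{Preliminaries}

Throughout, $T$ is a complete first-order theory with infinite models, $|T|$ is the number of its formulas, and all sets lie in a monster model. The letters $a,b,c,d,e$ stand for finite tuples, juxtaposition denotes union, and $a_{<i}$ abbreviates $(a_j)_{j<i}$. Sets are tacitly enumerated, and $X\equiv_A X'$ means $\tp(X/A)=\tp(X'/A)$.

A formula $\phi(x,d)$ \emph{$k$-divides} over $A$ if there are $d_t\equiv_A d$, for $t<\omega$, such that any $k$ of the formulas $\phi(x,d_t)$ are jointly inconsistent. It \emph{divides} if it $k$-divides for some $k$. A type \emph{forks} over $A$ if it implies a finite disjunction of formulas that divide over $A$. We write $X\ind_A Y$ when $\tp(X/AY)$ does not fork over $A$.

\begin{mydef}
Suppose $A\subseteq B$, $p\in S(B)$, and $I$ is a linear order. A sequence $(a_i)_{i\in I}$ of realizations of $p$ is \emph{independent for $p$ over $A$} if $a_i\ind_A Ba_{<i}$ for all $i$. If it is also indiscernible over $B$, it is a \emph{Morley sequence for $p$ over $A$}.
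\end{mydef}

We need three standard facts. The first is proved by Ramsey's theorem and compactness, and is our only use of Ramsey's theorem. We recall the proofs of the other two, so that the reader can see that they involve no Morley sequences.

\begin{fact}[see {\cite[Corollary 7.1.5]{TZ}}]\label{dividing}
If $X\ind_A d$ and $\phi(x,d)$ $k$-divides over $A$, then the $k$-dividing is witnessed by an $AX$-indiscernible sequence starting with $d$.
\end{fact}

\begin{fact}\label{rules}
In any theory, $\ind$ is invariant under automorphisms and satisfies:
\begin{enumerate}
\item \emph{Finite character.} $X\ind_A Y$ if and only if $X_0\ind_A Y_0$ for all finite $X_0\subseteq X$ and $Y_0\subseteq Y$.
\item \emph{Monotonicity.} If $X\ind_A YZ$ and $X_0\subseteq X$, then $X_0\ind_A Y$ and $X_0\ind_{AZ}Y$.
\item \emph{Extension.} If $X\ind_A Y$, then for any $Z$ there is $X'\equiv_{AY}X$ with $X'\ind_A YZ$. Equivalently, there is $Z'\equiv_{AY}Z$ with $X\ind_A YZ'$.
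\item \emph{Left transitivity.} If $X\ind_A Z$ and $Y\ind_{AX}Z$, then $XY\ind_A Z$.
\end{enumerate}
\end{fact}
\begin{proof}
All but (4) follow from the definition and compactness. For (4), suppose $\tp(XY/AZ)$ implies a finite disjunction of formulas dividing over $A$, with parameters in $E$. By extension, move $XY$ over $AZ$ so that $X\ind_A E$, and then move $Y$ over $AXZ$ so that $Y\ind_{AX}E$. Now $XY$ satisfies one of the disjuncts, say $\phi(x,y,d)$. By Fact~\ref{dividing}, $\phi(X,y,d)$ divides over $AX$, contradicting $Y\ind_{AX}E$.
\end{proof}

A \emph{$(\phi,k)$-tree of height $n$} for a partial type $\pi(x)$ assigns an instance of $\phi(x,y)$ to each nonroot node of $\omega^{\le n}$, so that the children of each inner node are $k$-inconsistent and each branch is consistent with $\pi$. Let $D(\pi,\phi,k)$ be the supremum of the heights of such trees. The theory is \emph{simple} if these numbers are all finite. By compactness, this says that no formula has the tree property. Simplicity enters our proof only through the following consequence, due to Shelah \cite{She}, which is often taken as the definition.

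\begin{fact}[Local character]\label{local}
If $T$ is simple, then for all $b$ and $C$ there is $C_0\subseteq C$ with $|C_0|\le|T|$ and $b\ind_{C_0}C$.
\end{fact}
\begin{proof}
Suppose $q\in S(C)$ forks over $A\subseteq C$. Coding finitely many formulas as instances of one, we have $q\vdash\bigvee_{l<m}\phi(x,d_l)$, where each disjunct $k$-divides over $A$. For any such $\phi$ and $k$,
\begin{equation}\tag{$\dagger$}\label{drop}
D(q,\phi,k)<D(q{\upharpoonright}A,\phi,k).
\end{equation}
Indeed, take a tree for $q$ of maximal height $n$. Each branch is consistent with $q\cup\{\phi(x,d_l)\}$ for some $l$. Applying the pigeonhole principle from the leaves to the root, we may assume that one $l$ serves all branches. Conjugate this tree over $A$ along a sequence witnessing that $\phi(x,d_l)$ $k$-divides. With that sequence as first level, the conjugates form a tree of height $n+1$ for $q{\upharpoonright}A$.

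Now let $q=\tp(b/C)$. By compactness, for each $(\phi,k)$ some finite part of $q$ has the same value of $D$ as $q$. Let $C_0$ collect the parameters of these finite parts. By \eqref{drop}, $q$ does not fork over $C_0$.
\end{proof}

\section{Morley sequences in simple theories}

Over a model, coheirs provide Morley sequences in every theory, with no partition theorem.

\begin{fact}\label{coheir}
For every model $M$, type $r\in S(M)$ and linear order $I$, there is a Morley sequence $(a_i)_{i\in I}$ for $r$ over $M$.
\end{fact}
\begin{proof}
A set of formulas that is finitely satisfiable in $M$ remains so after adding one of $\phi$, $\neg\phi$. So we can choose $r=r_0\subseteq r_1\subseteq\cdots$ and $a_n\models r_n$, with $r_n\in S(Ma_{<n})$ finitely satisfiable in $M$. A formula with a solution in $M$ does not divide over $M$, so $r_n$ does not fork over $M$. If $\phi$ is over $M$ and $c\equiv_M c'$, then $\phi(x,c)\wedge\neg\phi(x,c')$ has no solution in $M$, so it lies in no $r_n$. Induction on the length of increasing tuples now shows that $(a_n)_{n<\omega}$ is $M$-indiscernible. By compactness and finite character we may replace $\omega$ by $I$.
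\end{proof}

The problem is to lower the base from $M$ to a given set $A$, and symmetry suffices for this. Call forking \emph{symmetric} if $a\ind_A b$ always implies $b\ind_A a$. By finite character, the same then holds with arbitrary sets in place of $a$ and $b$.

\begin{thm}\label{main}
Suppose forking is symmetric. If $p\in S(B)$ does not fork over $A\subseteq B$, then $p$ has a Morley sequence over $A$ indexed by any given linear order $I$.
\end{thm}
\begin{proof}
Take a model $M\supseteq B$ and extend $p$ to some $r\in S(M)$ that does not fork over $A$. Let $(a_i)_{i\in I}$ be given by Fact~\ref{coheir}. It is a $B$-indiscernible sequence of realizations of $p$, with $a_i\ind_A M$ and $a_i\ind_M a_{<i}$. By symmetry,
\[
M\ind_A a_i\qquad\text{and}\qquad a_{<i}\ind_M a_i .
\]
Left transitivity gives $Ma_{<i}\ind_A a_i$. By symmetry and monotonicity, $a_i\ind_A Ba_{<i}$.
\end{proof}

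We come to the main point. An independent sequence is usually built by making each new term independent from the earlier ones. We instead make the earlier terms independent from the new one. Extension allows this as long as the earlier terms are jointly independent from $b$, and left transitivity keeps them so.

\begin{lem}\label{symmetry}
If $T$ is simple, then forking is symmetric.
\end{lem}
\begin{proof}
Suppose $a\ind_A b$, and let $\kappa=|T|^+$. By induction on $i<\kappa$ we choose $a_i$ such that
\begin{equation}\tag{$*$}\label{star}
a_i\equiv_{Ab}a\qquad\text{and}\qquad a_{<i}\ind_A ba_i ,
\end{equation}
maintaining the condition $a_{<i}\ind_A b$. This condition is trivial for $i=0$, and it holds at limit stages by finite character. Given it, extension provides $a_i$ satisfying \eqref{star}. Then $a_i\ind_A b$ by invariance and $a_{<i}\ind_{Aa_i}b$ by monotonicity. Left transitivity gives $a_{\le i}\ind_A b$, so the induction continues.

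By local character, $b\ind_{C_0}Aa_{<\kappa}$ for some $C_0\subseteq Aa_{<\kappa}$ of size at most $|T|$. As $\kappa$ is regular, $C_0\subseteq Aa_{<i}$ for some $i<\kappa$. By \eqref{star} and monotonicity,
\[
a_{<i}\ind_A a_i\qquad\text{and}\qquad b\ind_{Aa_{<i}}a_i .
\]
Left transitivity gives $a_{<i}b\ind_A a_i$, so $b\ind_A a_i$. Since $a_i\equiv_{Ab}a$, we conclude that $b\ind_A a$.
\end{proof}

\begin{cor}\label{existence}
Let $T$ be simple, and suppose $p\in S(B)$ does not fork over $A\subseteq B$. For every linear order $I$ there is a Morley sequence $(a_i)_{i\in I}$ for $p$ over $A$.
\end{cor}
\begin{proof}
Lemma~\ref{symmetry} supplies the hypothesis of Theorem~\ref{main}.
\end{proof}

The proof is now complete. We add two remarks comparing it with the further conclusions of \cite{Vas}.

\begin{remark}[Extraction]
Vasey also shows that a Morley sequence can be extracted from any independent sequence $(a_j)_{j<\omega}$ for $p$ over $A$. With Lemma~\ref{symmetry}, his argument becomes self-contained. By Ramsey's theorem and compactness, take a $B$-indiscernible $(b_i)_{i\in I}$ such that each formula over $B$ true of an increasing tuple of $b_i$'s is true of some increasing tuple of $a_j$'s. Each $b_i$ realizes $p$. Suppose $b_i\ind_A Bb_{<i}$ fails. By symmetry there are $e$ in $B$, an increasing tuple $c$ from $b_{<i}$, and $\psi$ over $A$, such that $\psi(c,e,b_i)$ holds and $\psi(y,z,b_i)$ forks over $A$. Then $\psi(c',e,a_j)$ holds for some $j$ and some $c'$ from $a_{<j}$. Since $a_j\equiv_A b_i$, the formula $\psi(y,z,a_j)$ forks over $A$. By symmetry, this contradicts $a_j\ind_A Ba_{<j}$.
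\end{remark}

\begin{remark}[Cardinals used]
Even $|T|^+$ is only a convenience, because the induction in Lemma~\ref{symmetry} can be stopped after finitely many steps. Suppose $\tp(b/Aa)$ implies a finite disjunction of instances of $\phi$, each $k$-dividing over $A$. By \eqref{star}, so does each $\tp(b/Aa_i)$, say with parameters $d$. Since $a_{<i}\ind_A a_i$, extension lets us move $d$ over $Aa_i$ so that $a_{<i}\ind_A d$. By Fact~\ref{dividing} the disjuncts then $k$-divide over $Aa_{<i}$, and \eqref{drop} gives
\[
D(\tp(b/Aa_{\le i}),\phi,k)<D(\tp(b/Aa_{<i}),\phi,k).
\]
This cannot hold for all $i\le D(x=x,\phi,k)$.

Thus Corollary~\ref{existence} needs only compactness, the L\"owenheim--Skolem theorem and Ramsey's theorem. If the monster model is read as shorthand for passing to elementary extensions, all structures involved can be taken of size at most $|T|+|B|+|I|$. In particular, they are countable when $T$, $B$ and $I$ are.
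\end{remark}

\end{document}
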